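\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}}
\nc{\Z}{\mathbb{Z}}
\nc{\A}{\mathbf{A}}
\nc{\K}{\mathbf{K}}
\nc{\U}{\mathbf{U}}
\nc{\Ui}{\mathbf{U}^{\imath}}
\nc{\UA}{\dot{\mathbf{U}}^{\imath}_{\mathbf{A}}}
\nc{\one}{\mathbf{1}}
\nc{\bfe}{\mathbf{e}}
\nc{\clB}{\mathcal{B}}
\nc{\clC}{\mathcal{C}}
\nc{\clL}{\mathcal{L}}
\nc{\clT}{\mathcal{T}}
\nc{\Lbar}{\overline{\mathcal{L}}}
\nc{\Xk}{X^{+}_{\mathfrak{k},\mathrm{int}}}
\nc{\psii}{\psi^{\imath}}
\nc{\Gi}{G^{\imath}}
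\nc{\Btil}{\widetilde{B}}
\nc{\Etil}{\widetilde{E}}
\nc{\Ftil}{\widetilde{F}}
\nc{\Xtil}{\widetilde{X}}
\nc{\Ytil}{\widetilde{Y}}
\nc{\lm}{\lambda}
\nc{\vep}{\varepsilon}
\nc{\vphi}{\varphi}
\nc{\inv}{^{-1}}

\title[Based modules of type AI as intersections]{Irreducible modules over the $\imath$quantum group of type AI as intersections of based modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watanabe proved that the irreducible classical weight modules of integer highest weight over the $\imath$quantum group of type AI are based modules. We give a short proof, uniform in the rank, by realizing these modules through the intersection of two based submodules of a tensor product of exterior powers. The resulting bases are indexed by explicit tableaux. From them we also recover Watanabe's description of the crystal lattice and his branching rule from $\mathfrak{sl}_n$ to $\mathfrak{so}_n$.
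\end{abstract}

\maketitle

\section{Introduction}
\subsection*{Based modules}
By the work of Lusztig and Kashiwara \cite{L10,Ka91}, a finite-dimensional irreducible module over a quantum group $\U$ has a bar-invariant integral basis whose limit at $q=\infty$ is a crystal basis. Modules with such a basis are called based. Tensor products of based modules are based, and the Cartan component of a tensor product of irreducible modules is spanned by part of the basis.

\subsection*{The $\imath$quantum group of type AI}
The quantum group $\U=U_q(\mathfrak{sl}_n)$ contains a right coideal subalgebra $\Ui$ deforming $U(\mathfrak{so}_n)$ \cite{GK91,Le99}. Bao and Wang \cite{BW18} gave each based $\U$-module a second basis adapted to $\Ui$, the $\imath$canonical basis. An irreducible $\Ui$-submodule, however, need not be compatible with this basis.

Let $V(\nu)$ be the irreducible classical weight $\Ui$-module with integer highest weight $\nu$ and highest weight vector $v_\nu$ \cite{W21}. Watanabe \cite{W23} proved that it is a based $\Ui$-module. His proof, the only one known to us, treats $n=2,3,4$ by explicit calculation and reduces the general case to these. The case $n=4$ requires closed formulas for norms and an induction controlled by degree estimates.

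\subsection*{Results}
We give new proofs of the following two theorems, which are \cite[Theorems 8.1.2 and 8.2.6]{W23}. No result of \cite{W23} is used.

\begin{Thm}[{Theorems \ref{based} and \ref{lattice}}]\label{A}
The module $V(\nu)$, with its normalized inner product, the $\imath$bar-involution fixing $v_\nu$, and the $\A$-form $\UA v_\nu$, is a based $\Ui$-module. Its crystal lattice is generated from $v_\nu$ by the lowering operators. At $q=\infty$, the only vectors killed by all raising operators are the multiples of the highest weight vector.
\end{Thm}

\begin{Thm}[{Theorem \ref{branching}}]\label{B}
Let $L(\kappa)$ be a finite-dimensional irreducible $\U$-module. The number of singular elements $b$ of its crystal basis (Definition \ref{def singular}) with $\deg_{2r-1}(b)=|\nu_r|$ for all $r$ is the multiplicity of $V(\nu)$ in $L(\kappa)$, except when $n=2m$ and $\nu_m\neq0$, in which case it is twice the multiplicity.
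\end{Thm}

The idea is as follows. Let $\Lambda=\bigoplus_k\Lambda^k$ be the quantum exterior algebra, whose basis is indexed by the subsets of $\{1,\dots,n\}$. Taking complements is a $\Ui$-linear involution of $\Lambda$. Because $\Ui$ is a right coideal, it induces an involution $\sigma$ of $\Lambda\otimes W$ for any based $\U$-module $W$, and $\sigma$ permutes the $\imath$canonical basis. Take for $W$ a tensor product of exterior powers of degree at most $a\leq n/2$, and let $L\subseteq\Lambda^a\otimes W$ and $L'\subseteq\Lambda^{n-a}\otimes W$ be the Cartan components. Both $L$ and $\sigma L'$ are spanned by $\imath$canonical basis elements, and hence so is
\[
N=L\cap\sigma L'.
\]
A comparison of leading terms shows that $N$ is $V(\nu)$, or a sum of two such modules when $2a=n$, and identifies the $\A$-form at the same time. The statements about $q=\infty$ in both theorems then follow from one lemma on tableaux.

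The tableaux indexing the basis of $N$ are the AI-tableaux of Watanabe \cite{Wa}; their defining condition on the first two columns also occurs in Proctor's orthogonal tableaux \cite{Pr94}. The paper \cite{Wa} is the closest earlier work. It uses the complement of the first column and singular elements at the level of crystals, and relies on \cite{W23} for the link with $V(\nu)$. We claim no novelty for that combinatorics. The new step is to apply the complement to $\imath$canonical bases, so that it proves Theorem \ref{A}. Operating on the leftmost column through the coideal property is also the method of \cite{Wb,Wc} for other symmetric pairs. The definition of $N$ was suggested by the skew Howe duality for $(O_n,\mathfrak{so}_{2d})$ \cite{Ho95,ST19}, since the diagram $D_d$ is the union of two diagrams $A_{d-1}$ exchanged by a symmetry. The duality plays no part in the proofs.

\subsection*{Organization}
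Sections \ref{sec U} and \ref{sec Ui} contain the definitions and the results that we quote. Section \ref{sec based} proves that $V(\nu)$ is based. Section \ref{sec limit} proves the rest of Theorem \ref{A}, and Theorem \ref{B}.

\subsection*{Notation}
\begin{itemize}
\item $[a,b]=\{c\in\Z\mid a\leq c\leq b\}$. We fix $n\geq3$ and put $m=\lfloor n/2\rfloor$, $I=[1,n-1]$.
\item $s_i$ is the transposition $(i,i+1)$, and $C^c=[1,n]\setminus C$.
\item $\K=\C(q)$, $\A=\C[q,q\inv]$, and $\K_\infty\subseteq\K$ is the ring of functions regular at $q=\infty$.
\item $[k]=(q^k-q^{-k})/(q-q\inv)$ and $[k]!=[1][2]\cdots[k]$.
\item All modules are finite-dimensional, and all $\U$-modules are of type $1$.
\end{itemize}

\section{Quantum groups}\label{sec U}
This section fixes our conventions for inner products and for tensor products of exterior powers.

\subsection{Hermitian inner products}
Extend complex conjugation to $\K$ by fixing $q$. A Hermitian form on a $\K$-space $V$ is an \emph{inner product} if, for each $v\neq0$, the expansion of $(v,v)$ at $q=\infty$ begins with $cq^{2k}$ for some $c>0$ and $k\in\Z$. Put
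\[
\clL_V=\{v\in V\mid (v,v)\in\K_\infty\},\qquad \Lbar_V=\clL_V/q\inv\clL_V.
\]
The image in $\Lbar_V$ of a vector of $\clL_V$ is its \emph{limit}. A basis is \emph{almost orthonormal} if its Gram matrix is the identity modulo $q\inv\K_\infty$. Such bases exist by the Gram--Schmidt process, and each of them spans $\clL_V$ over $\K_\infty$. Thus $\Lbar_V$ is a complex inner product space, and an orthogonal decomposition of $V$ induces orthogonal decompositions of $\clL_V$ and $\Lbar_V$.

\subsection{Tensor products of exterior powers}\label{columns}
Let $\U=U_q(\mathfrak{sl}_n)$ over $\K$, with generators $E_i,F_i,K_i^{\pm1}$ and simple roots $\alpha_i$ ($i\in I$), halves $\U^\pm$, divided powers $E_i^{(k)},F_i^{(k)}$, and comultiplication
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad \Delta(F_i)=F_i\otimes K_i\inv+1\otimes F_i,\quad \Delta(K_i)=K_i\otimes K_i.
\]
A based $\U$-module $M$ \cite[27.1.2]{L10} comes with an $\A$-form $M_\A$, a crystal lattice $\clL_M$, a crystal basis, and a bar-involution $\psi$.

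Let $\Lambda$ have basis $\{u_C\mid C\subseteq[1,n]\}$. If $i\in C$ and $i+1\notin C$, put
\[
F_iu_C=u_{s_iC},\quad E_iu_{s_iC}=u_C,\quad K_iu_C=qu_C,\quad K_iu_{s_iC}=q\inv u_{s_iC}.
\]
In all other cases $E_i$ and $F_i$ kill the basis vector and $K_i$ fixes it. The $u_C$ with $|C|=k$ form the canonical basis of an irreducible submodule $\Lambda^k$.

The module $\Lambda^{a_1}\otimes\cdots\otimes\Lambda^{a_d}$ has the basis $u_T=u_{C_1}\otimes\cdots\otimes u_{C_d}$. We call $T=(C_1,\dots,C_d)$ a \emph{filling}, and draw $C_1,\dots,C_d$ from left to right as columns increasing downwards. The weight of $u_T$ is recorded by the \emph{content} $\eta\in\Z^n$, where $\eta_j$ is the number of entries $j$.

\begin{theo}[{\cite[27.1.7, 27.3]{L10}, \cite{KN94}}]\label{Lusztig}
Let $M=\Lambda^{a_1}\otimes\cdots\otimes\Lambda^{a_d}$.
\begin{enumerate}
\item $M$ is a based $\U$-module. The $u_T$ form a basis of $M_\A$ and of $\clL_M$, and their limits, denoted by $T$, form the crystal basis. The bar-involution of a tensor product is $\Theta\circ(\psi\otimes\psi)$, where $\Theta\in1+\prod_{\beta>0}\U^-_{-\beta}\otimes\U^+_\beta$.
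\item Suppose $a_1\geq\cdots\geq a_d$. The Cartan component $\U(u_{[1,a_1]}\otimes\cdots\otimes u_{[1,a_d]})$ is a based submodule, whose crystal basis consists of the semistandard fillings.
\end{enumerate}
\end{theo}

Every irreducible $\U$-module is such a Cartan component. We give $M$ the inner product for which the $u_T$ are orthonormal, so the two meanings of $\clL_M$ agree. In case (2), a content $\eta$ that is a permutation of the shape is called \emph{extremal}. Exactly one filling $T$ has this content, so $u_T$ lies in the Cartan component and is fixed by $\psi$.

The crystal structure is given by the bracketing rule. Read the columns from left to right, each from bottom to top, keep the letters $i$ and $i+1$, and repeatedly cancel an $i+1$ followed by an $i$. What remains is $i^{\vphi_i(T)}(i+1)^{\vep_i(T)}$. The operator $\Ftil_i$ changes the last remaining $i$ to $i+1$, and $\Etil_i$ changes the first remaining $i+1$ to $i$.

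\section{$\imath$Quantum group of type AI}\label{sec Ui}
In this section we recall the algebra $\Ui$, its based modules, and the modules $V(\nu)$. The definitions follow \cite{W23}.

\subsection{Generators and $\imath$divided powers}\label{generators}
Let $\Ui\subseteq\U$ be generated by the elements $B_i=F_i+q\inv E_iK_i\inv$, $i\in I$. We have
\begin{equation}\label{coproduct}
\Delta(B_i)=B_i\otimes K_i\inv+1\otimes B_i,\qquad
B_iu_C=\begin{cases}u_{s_iC}&\text{if }s_iC\neq C,\\0&\text{otherwise.}\end{cases}
\end{equation}
An inner product on a $\Ui$-module is \emph{contragredient} if all $B_i$ are self-adjoint. By \eqref{coproduct}, the inner products of Subsection \ref{columns} are contragredient.

Consider the $(l+1)$-dimensional irreducible module over $\langle E_i,F_i,K_i^{\pm1}\rangle$, with basis $f_j=F_i^{(j)}f_0=E_i^{(l-j)}f_l$, $j\in[0,l]$. Then
\begin{equation}\label{rank one}
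B_if_j=[j+1]f_{j+1}+q^{2j-l-1}[l-j+1]f_{j-1}.
\end{equation}
The eigenvalues of $B_i$ are $[l],[l-2],\dots,[-l]$ \cite[Theorems 2.10 and 3.6]{BeW18}. From \eqref{rank one} and the identity $q^{-j}[l-j]+q^{l-j}[j]=[l]$, we see that
\begin{equation}\label{top}
\sum_{j\geq0}(\pm1)^jq^{-j(j-1)/2}E_i^{(j)}f_l\quad\text{has eigenvalue }[\pm l].
\end{equation}

The modified form of $\Ui$ has idempotents $\one_\zeta$, $\zeta\in X^\imath=(\Z/2\Z)^I$. On a $\U$-module, $\one_\zeta$ projects onto the weights $\eta$ with $\eta_i-\eta_{i+1}\equiv\zeta_i$ for all $i$. It is therefore the product over $i$ of the spectral projections of $B_i$ onto the eigenvalues $[k]$ with $k\equiv\zeta_i$. In particular it acts as an element of $\Ui$, and so acts on every $\Ui$-submodule of a $\U$-module. This is the standard $X^\imath$-weight structure of \cite{W23}.

The $\A$-form $\UA$ of the modified algebra preserves the $\A$-form of every based $\U$-module \cite{BW18}. It is generated by the $\imath$divided powers $B^{(k)}_{i,\zeta}$ \cite[Corollary 7.5]{BW21}. Of their explicit expression \cite{BeW18} we need only
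\begin{equation}\label{divided}
B^{(k)}_{i,\zeta}=\Bigl(\frac{B_i^k}{[k]!}+\text{a polynomial in $B_i$ of degree at most $k-2$}\Bigr)\one_\zeta.
\end{equation}
Put $B_i^{(k)}=\sum_\zeta B^{(k)}_{i,\zeta}\in\UA$.

\subsection{Based $\Ui$-modules}
An \emph{$\imath$bar-involution} on a $\Ui$-module is a $\C$-linear involution $\psii$ that commutes with all $B_i$ and satisfies $\psii(fv)=f(q\inv)\psii(v)$ for $f\in\K$.

\begin{defi}\label{def based}
Let $V$ be an $X^\imath$-weight $\Ui$-module with a contragredient inner product, a $\UA$-stable $\A$-lattice $V_\A$, an $\imath$bar-involution $\psii$, and a basis $\clB$ of $\Lbar_V$. It is \emph{based} if the limit map $\clL_V\cap V_\A\cap\psii(\clL_V)\to\Lbar_V$ is bijective and the preimage of each element of $\clB$ is fixed by $\psii$.
\end{defi}

A Laurent polynomial regular at $0$ and $\infty$ is constant. Hence $V$ is based as soon as $\clL_V$ and $V_\A$ have a common basis of $\psii$-fixed vectors; one takes for $\clB$ their limits.

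\begin{theo}[{\cite[Section 4 and Theorem 5.7]{BW18}}]\label{BW}
There is an element $\Upsilon\in1+\prod_{\beta>0}\U^+_\beta$ such that $\psii=\Upsilon\circ\psi$ is an $\imath$bar-involution on every based $\U$-module $M$. Each element $b$ of the crystal basis of $M$ is the limit of a unique $\psii$-fixed vector $\Gi(b)\in\clL_M\cap M_\A$. These vectors form a basis of $\clL_M$ and of $M_\A$.
\end{theo}

By uniqueness, a based $\U$-submodule of $M$ is spanned by the $\Gi(b)$ with $b$ in its crystal basis.

\subsection{Classical weight modules}\label{classical}
For a $\Ui$-module $V$ and $\xi\in\Z^m$, put
\[
V_\xi=\{v\in V\mid B_{2r-1}v=[\xi_r]v\text{ for all }r\in[1,m]\}.
\]
Our $\xi_r$ is written $\xi_{2r-1}$ in \cite{W23}. We call $V$ a \emph{classical weight module} if it is the sum of the $V_\xi$, and call $\xi$ a \emph{$\Ui$-weight} of $V$ if $V_\xi\neq0$. Decomposing a $\U$-module under the commuting subalgebras $\langle E_i,F_i,K_i^{\pm1}\rangle$, $i$ odd, shows that it is a classical weight module. Its $\Ui$-weights, with multiplicities, are
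\begin{equation}\label{weights}
(\eta_1-\eta_2,\ \eta_3-\eta_4,\ \dots,\ \eta_{2m-1}-\eta_{2m}),\qquad \eta\text{ a $\U$-weight}.
\end{equation}

Let $\Xk$ be the set of $\nu\in\Z^m$ with $\nu_1\geq\cdots\geq\nu_{m-1}\geq|\nu_m|$, and with $\nu_m\geq0$ if $n$ is odd. Let $\bfe_1,\dots,\bfe_m$ be the standard basis of $\Z^m$. For $1\leq i<n/2$, put $\Gamma_i=\{\bfe_i\pm\bfe_{i+1}\}$ if $2i+1<n$ and $\Gamma_i=\{\bfe_i\}$ if $2i+1=n$. The union $\Gamma$ of the $\Gamma_i$ consists of positive roots of $\mathfrak{so}_n$ and contains the simple ones.

\begin{theo}[{\cite[Sections 3.3, 4.1 and 4.2]{W21}}]\label{classification}
Classical weight modules are completely reducible. The irreducible ones are the modules $V(\nu)$, $\nu\in\Xk$, where $V(\nu)$ has the character of the irreducible $\mathfrak{so}_n$-module of highest weight $\nu$.
\end{theo}

Fix a nonzero $v_\nu\in V(\nu)_\nu$. It generates $V(\nu)$ and spans its weight space. So $V(\nu)$ has at most one $\imath$bar-involution $\psii_\nu$ fixing $v_\nu$, and at most one contragredient inner product $(\cdot,\cdot)_\nu$ with $(v_\nu,v_\nu)_\nu=1$. Both will be constructed below. We write $\clL(\nu)$ and $\Lbar(\nu)$ for the associated lattice and its limit space, and $b_\nu$ for the limit of $v_\nu$.

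\section{Based module structure of $V(\nu)$}\label{sec based}
In this section we construct the module $N$ and identify it. Fix a partition $\lm=(\lm_1,\dots,\lm_m)$ with exactly $a$ nonzero parts. We say that $\nu\in\Xk$ has \emph{shape} $\lm$ if $|\nu_r|=\lm_r$ for all $r$. There is one such $\nu$ if $2a<n$. If $2a=n$ there are two, namely $\nu^\pm=(\lm_1,\dots,\lm_{m-1},\pm\lm_m)$.

Let $\mu=(\lm_1-1,\dots,\lm_a-1)$, with column lengths $\mu'_1\geq\mu'_2\geq\cdots$, and put
\[
W=\Lambda^{\mu'_1}\otimes\Lambda^{\mu'_2}\otimes\cdots,\qquad M=\Lambda\otimes W,
\]
where $W=\K$ if $\mu$ is empty. The fillings for $M$ are the pairs $T=(C,S)$ of a subset $C\subseteq[1,n]$ and a filling $S$ of shape $\mu$.

\subsection{The complement of the first column}
Put $\sigma(C,S)=(C^c,S)$, and define a linear involution of $M$ by $\sigma u_T=u_{\sigma T}$.

\begin{lem}\label{sigma}
The map $\sigma$ is $\Ui$-linear, and $\sigma\Gi(T)=\Gi(\sigma T)$ for all $T$.
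\end{lem}

\begin{proof}
The first claim is immediate from \eqref{coproduct}. Since $\sigma$ preserves $\clL_M$ and $M_\A$, the second follows once $\sigma$ commutes with $\psii$. This can be deduced from \cite{BWW}, but we check it directly.

On $\Lambda$, the involution $\psii$ fixes the highest weight vectors $u_{[1,k]}$, and hence all $u_C$ by \eqref{coproduct}. If $w\in W$ is killed by all $E_i$, the forms of $\Theta$ and $\Upsilon$ give $\psii(u_C\otimes w)=u_C\otimes\psi(w)$. So $\sigma\psii$ and $\psii\sigma$ agree on the vectors $u_C\otimes w$. These vectors generate $M$ over $\Ui$, by the identity
\[
u\otimes F_iw'=B_i(u\otimes w')-B_iu\otimes K_i\inv w'-u\otimes q\inv E_iK_i\inv w'
\]
and descending induction on the weight in each irreducible summand of $W$.
\end{proof}

Let $L\subseteq\Lambda^a\otimes W$ and $L'\subseteq\Lambda^{n-a}\otimes W$ be the Cartan components; note that $n-a\geq a\geq\mu'_1$. Put
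\begin{gather*}
N=L\cap\sigma L',\qquad N_\A=N\cap M_\A,\\
\clT=\{T=(C,S)\mid |C|=a,\ \text{both $T$ and $\sigma T$ are semistandard}\}.
\end{gather*}

\begin{prop}\label{intersection}
$N$ is a $\Ui$-submodule of $M$ with basis $\{\Gi(T)\mid T\in\clT\}$.
\end{prop}

\begin{proof}
By Theorems \ref{Lusztig} and \ref{BW} and Lemma \ref{sigma}, both $L$ and $\sigma L'$ are $\Ui$-submodules of $\Lambda^a\otimes W$ spanned by subsets of the basis $\{\Gi(T)\}$. The first subset is given by the condition that $T$ is semistandard, and the second by the condition that $\sigma T$ is semistandard.
\end{proof}

For $|C|=a$ and $r\in[1,a]$, let $c_r$ and $c'_r$ be the $r$-th smallest elements of $C$ and $C^c$, and put $d_r=d_r(C)=\max(c_r,c'_r)$. Then $d_1<\cdots<d_a$, $d_r\geq2r$, and
\begin{equation}\label{flag}
(C,S)\in\clT\iff\text{$S$ is semistandard and each row $r$ of $S$ has entries $\geq d_r$}.
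\end{equation}

\subsection{Highest weight vectors}
Let $S_0$ be the filling of shape $\mu$ whose $r$-th row consists of the letter $2r$. Let $\clC$ be the set of subsets of $[1,2a]$ that contain exactly one element of each pair $\{2r-1,2r\}$, and let $C_0=\{2,4,\dots,2a\}$. For $\nu$ of shape $\lm$, let $\epsilon_r$ be the sign of $\nu_r$ ($r\leq a$), and put
\[
v^\nu=e\,(u_{C_0}\otimes u_{S_0}),\qquad e=\prod_{r=1}^a\sum_{j\geq0}\epsilon_r^jq^{-j(j-1)/2}E_{2r-1}^{(j)}.
\]

\begin{prop}\label{highest}
The vector $v^\nu$ lies in $N_\A\cap\clL_M$, is fixed by $\psii$, spans $L_\nu$, and generates a copy of $V(\nu)$. Its limit is $\sum_{C\in\clC}\pm(C,S_0)$. If $2a=n$, then $\sigma v^{\nu^\pm}=\pm v^{\nu^\pm}$.
\end{prop}

\begin{proof}
If $i\notin C$ and $i+1\in C$, then for $w\in W$ and $j\geq1$,
\[
E_i^{(j)}(u_C\otimes w)=q^{-j}u_C\otimes E_i^{(j)}w+u_{s_iC}\otimes E_i^{(j-1)}w.
\]
Hence, for $R=\emptyset$ and for $R=[2a+1,n]$,
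\begin{equation}\label{factor}
e\,(u_{C_0\cup R}\otimes u_{S_0})=\sum_{C\in\clC}\epsilon(C)\,u_{C\cup R}\otimes z,
\end{equation}
where
\[
\epsilon(C)=\prod_{2r-1\in C}\epsilon_r,\qquad z=\Bigl(\prod_{r=1}^a\sum_{j\geq0}\epsilon_r^jq^{-j(j+1)/2}E_{2r-1}^{(j)}\Bigr)u_{S_0}.
\]
The filling $(C_0\cup R,S_0)$ has extremal content. So \eqref{factor} lies in $L$ for the first choice of $R$, where it equals $v^\nu$, and in $L'$ for the second, where it equals $\epsilon_1\cdots\epsilon_a\,\sigma v^\nu$. This proves $v^\nu\in N_\A$ and the last claim. Since the $F_{2r-1}$ kill $u_{S_0}$, the divided powers in $z$ act as powers of Kashiwara operators. Thus $z\in u_{S_0}+q\inv\clL_W$, which gives the limit.

By \eqref{top}, we have $v^\nu\in L_\nu$. If $\xi$ is the $\Ui$-weight of $L$ attached by \eqref{weights} to a content $\eta$, then
\[
\sum_{r\leq s}|\xi_r|\leq\sum_{r\leq s}\max(\eta_{2r-1},\eta_{2r})\leq\lm_1+\cdots+\lm_s\qquad(s\leq m).
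\]
So no $\nu+\gamma$ with $\gamma\in\Gamma$ is a $\Ui$-weight of $L$. If $\xi=\nu$, then $\sum_r|\eta_{2r-1}-\eta_{2r}|=\sum_j\eta_j$, so $\eta$ is extremal and determined by $\nu$. Hence $\dim L_\nu=1$, and $\Ui v^\nu\simeq V(\nu)$ by Theorem \ref{classification}.

Finally, $\psii$ preserves the line $L_\nu$. The component of $v^\nu$ of lowest $\U$-weight is $u_{C_0}\otimes u_{S_0}$, which is fixed by $\psi$, and $\Upsilon-1$ raises weights. Therefore $\psii(v^\nu)=v^\nu$.
\end{proof}

\subsection{The $\A$-form}
Let $P=\sum_\nu\UA v^\nu\subseteq N_\A$, the sum being over the one or two $\nu$ of shape $\lm$. We shall show that $P=N_\A$.

For an extremal content $\eta$ of $W$, let $w_\eta$ be the basis vector $u_S$ of that content. Let $Q_\eta$ be the $\A$-module of all $u\in\Lambda$ such that $u\otimes w_\eta$ is the component in $\Lambda\otimes w_\eta$ of some element of $P\cap(\Lambda\otimes\U^+w_\eta)$. For $|C|=a$, let $S_C$ be the filling of shape $\mu$ whose $r$-th row consists of the letter $d_r(C)$, and let $\eta(C)$ be its content.

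\begin{lem}\label{extremal}
We have $u_C\in Q_{\eta(C)}$ whenever $|C|=a$.
\end{lem}

\begin{proof}
First let $C\in\clC$, so that $\eta(C)$ is the content $\eta^0$ of $S_0$. A subset of $[1,n]$ is determined up to complement by the parities of its intersections with the sets $\{i,i+1\}$. Apply a suitable $\one_\zeta$ to $v^\nu$ and use \eqref{factor}. This gives $u_C\in Q_{\eta^0}$ if $2a<n$. If $2a=n$, it gives $u_C\pm u_{C^c}\in Q_{\eta^0}$ for both signs, and again $u_C\in Q_{\eta^0}$.

Next we prove that, for any $C$ and any extremal $\eta$,
\begin{equation}\label{step}
u_C\in Q_\eta\ \text{ and }\ k:=\eta_i-\eta_{i+1}\geq0\quad\Longrightarrow\quad u_{s_iC}\in Q_{s_i\eta}.
\end{equation}
Take $x\in P\cap(\Lambda\otimes\U^+w_\eta)$ with component $u_C\otimes w_\eta$. The Demazure module $\U^+w_{s_i\eta}$ contains $w_\eta$, and it is stable under $F_i$ because $F_iw_{s_i\eta}=0$. So $B_i^{(k)}x$ and $B_i^{(k+1)}x$ lie in $P\cap(\Lambda\otimes\U^+w_{s_i\eta})$. Since $E_iw_\eta=0$, the only weight of $\U^+w_\eta$ in $\eta+\Z\alpha_i$ is $\eta$. Thus only the term $u_C\otimes w_\eta$ of $x$ contributes to their components in $\Lambda\otimes w_{s_i\eta}$. By \eqref{coproduct} and \eqref{divided}, these components are
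\[
u_C\otimes F_i^{(k)}w_\eta=u_C\otimes w_{s_i\eta},\qquad
B_iu_C\otimes\sum_{j=0}^k\frac{F_i^{k-j}K_i\inv F_i^j}{[k+1]!}\,w_\eta=B_iu_C\otimes w_{s_i\eta}.
\]
As $u_{s_iC}$ is either $u_C$ or $B_iu_C$, this proves \eqref{step}.

For arbitrary $C$ with $|C|=a$, choose a permutation $g$ of $[1,n]$ with $g(2r-1)=\min(c_r,c'_r)$ and $g(2r)=d_r$ for $r\leq a$. Then $g\inv C\in\clC$ and $g\eta^0=\eta(C)$. Move the pair $(g\inv C,\eta^0)$ along a reduced expression of $g$. At each step the integer $k$ is $\eta^0_j-\eta^0_{j'}$ for an inversion of $g$, that is, a pair $j<j'$ with $g(j)>g(j')$. Since $g(2r)>g(j)$ whenever $j<2r\leq2a$, we have $j'\notin C_0$, and so $\eta^0_{j'}=0$. Hence \eqref{step} applies at every step.
\end{proof}

The next proof is a triangularity argument for monomials, of the kind used for $\U$ by Leclerc and Toffin \cite{LT00}.

\begin{prop}\label{generation}
We have $P=N_\A$.
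\end{prop}

\begin{proof}
Write $|S|$ for the sum of the entries of $S$. Let $\rho(S)$ be the sequence consisting of $|S|$ followed by the row sums of $S$ from top to bottom, and compare such sequences lexicographically.

Let $T=(C,S)\in\clT$, and let $k_{r,j}$ be the number of entries greater than $j$ in row $r$ of $S$. By Lemma \ref{extremal}, some $x\in P$ equals $u_C\otimes u_{S_C}$ modulo terms $u_{C'}\otimes u_{S'}$ with $|S'|<|S_C|$. Put
\[
x_T=\beta_1\cdots\beta_a\,x\in P,\qquad \beta_r=B_{n-1}^{(k_{r,n-1})}\cdots B_{d_r+1}^{(k_{r,d_r+1})}B_{d_r}^{(k_{r,d_r})}.
\]
By \eqref{flag}, the exponents add up to $|S|-|S_C|$. So \eqref{coproduct} and \eqref{divided} show that, modulo terms with $|S'|<|S|$,
\[
x_T\equiv u_C\otimes\phi_1\cdots\phi_a\,u_{S_C},
\]
where $\phi_r$ is obtained from $\beta_r$ by replacing each $B$ with $F$.

On a basis vector of $W$, the operator $F_j^{(k)}$ changes $k$ entries $j$ to $j+1$ in all ways that keep the columns strict, each with a power of $q$ as coefficient. When $\phi_r$ is applied, the rows above row $r$ still have entries less than $d_r$, so $\phi_r$ does not touch them. Consider a sequence of changes leading from $S_C$ to a filling $S'$. Suppose some $\phi_r$ changes an entry outside row $r$, and take the least such $r$. Then the first $r-1$ row sums of $S'$ are those of $S$ and the $r$-th is smaller, so $\rho(S')<\rho(S)$. Otherwise each row of $S'$ is a rearrangement of the same row of $S$, and $S'$ is semistandard only if $S'=S$. The filling $S$ is reached in exactly one way: the factor $F_j^{(k_{r,j})}$ must change the boxes of row $r$ whose entries in $S$ exceed $j$. This keeps the columns strict, because the lower rows already agree with $S$.

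Thus the coefficient of $u_T$ in $x_T$ is a power of $q$, and any other $(C',S')\in\clT$ occurring in $x_T$ has $\rho(S')<\rho(S)$. The coordinate projection $M_\A\to\bigoplus_{T\in\clT}\A u_T$ is therefore surjective on $P$. Since $\dim N=|\clT|$, it is injective on $N_\A$. Hence $P=N_\A$.
\end{proof}

\begin{theo}\label{based}
Let $\nu\in\Xk$. Then $V(\nu)$, with $(\cdot,\cdot)_\nu$, $\UA v_\nu$ and $\psii_\nu$, is a based $\Ui$-module.
\end{theo}

\begin{proof}
Let $\lm$ be the shape of $\nu$, and identify $V(\nu)$ with $\Ui v^\nu$ by $v_\nu=v^\nu$. By Proposition \ref{highest}, the involution $\psii$ restricts to $\psii_\nu$, and $(v^\nu,v^\nu)\in2^a+q\inv\K_\infty$ is a unit of $\K_\infty$. So $(\cdot,\cdot)_\nu=(\cdot,\cdot)/(v^\nu,v^\nu)$ has the lattice $\clL(\nu)=V(\nu)\cap\clL_M$.

If $2a<n$, Proposition \ref{generation} gives $V(\nu)=N$ and $\UA v_\nu=N_\A$. By Proposition \ref{intersection} and Theorem \ref{BW}, the $\Gi(T)$ with $T\in\clT$ form a $\psii$-fixed basis of both $\clL(\nu)$ and $\UA v_\nu$.

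If $2a=n$, then $\sigma$ preserves $N$ and acts on $\clT$ without fixed points. By Propositions \ref{highest} and \ref{generation}, $V(\nu^\pm)$ is the $(\pm1)$-eigenspace of $\sigma$ in $N$, and $\UA v_{\nu^\pm}$ is the $(\pm1)$-eigenspace in $N_\A$. The required basis consists of the vectors $\Gi(T)\pm\Gi(\sigma T)$, one for each $\sigma$-orbit in $\clT$.
\end{proof}

\section{The limit $q=\infty$}\label{sec limit}
In this section we read off the remaining statements from the set $\clT$. We keep the identification made in the last proof, so that $\Lbar(\nu)$ is $\C\clT$ if $2a<n$, and an eigenspace of $\sigma$ in $\C\clT$ if $2a=n$.

\subsection{The operators $\Btil_i$}
Let $V$ be a $\Ui$-submodule of a $\U$-module, with a contragredient inner product. For $k\geq0$, let $\pi_{i,k}$ be the spectral projection of $B_i$ onto the eigenvalues $[\pm k]$. Let $\Btil_i$ act on the $[k]$-eigenspace of $B_i$ by $1$, $0$ or $-1$ according as $k>0$, $k=0$ or $k<0$. These operators are polynomials in $B_i$, so they commute with $\Ui$-linear maps. The eigenspaces are orthogonal, so they also act on $\Lbar_V$.

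For an element $b$ of the crystal basis of a $\U$-module, put $\deg_i(b)=\vep_i(b)$ if $\vphi_i(b)$ is even, and $\deg_i(b)=\vep_i(b)+1$ if $\vphi_i(b)$ is odd. If $b$ has content $\eta$, then
\begin{equation}\label{parity}
\deg_i(b)\equiv\eta_i+\eta_{i+1}\pmod2.
\end{equation}
The following formulas are due to Watanabe \cite{W23}; we derive them from \eqref{rank one}.

\begin{lem}\label{Btilde}
We have $\pi_{i,k}b=\delta_{k,\deg_i(b)}\,b$. Moreover, $\Btil_ib=\Etil_ib$ if $\vphi_i(b)$ is even, and $\Btil_ib=\Ftil_ib$ if $\vphi_i(b)$ is odd.
\end{lem}

\begin{proof}
It suffices to treat the module \eqref{rank one}, in which the $f_j$ are almost orthonormal. Let $\sum_jx_jf_j$, with $x_j\in\K_\infty$, be an eigenvector with eigenvalue $[\pm k]$, $k>0$. Then
\[
\pm[k]x_j=[j]x_{j-1}+q^{2j-l+1}[l-j]x_{j+1}.
\]
When nonzero, the three coefficients have leading terms $\pm q^{k-1}$, $q^{j-1}$ and $q^j$. So, modulo $q\inv\K_\infty$, we have $x_j\equiv0$ for $j<k-1$, and $x_k\equiv\pm x_{k-1}$. There are $l-k+2$ eigenvalues $[k']$ with $|k'|\geq k$, so the limits of their eigenvectors span the same space as the limits of $f_{k-1},\dots,f_l$. By orthogonality, the eigenvectors for $[\pm k]$ have limits proportional to that of $f_{k-1}\pm f_k$. Likewise, for even $l$, the kernel of $B_i$ has the limit spanned by $f_0$. Since $\vep_i(f_j)=j$, $\vphi_i(f_j)=l-j$ and $k\equiv l\pmod 2$, the lemma follows.
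\end{proof}

\subsection{Singular tableaux}
From now on, $i$ ranges over the integers with $1\leq i<n/2$.

\begin{defi}\label{def singular}
An element $b$ of a crystal basis is \emph{$i$-singular} if $\deg_{2i}(b)=0$ and, in case $2i+1<n$, the element $b'=(\Btil_{2i}\Btil_{2i-1})^{\deg_{2i+1}(b)}b$ is nonzero with $\deg_{2i+1}(b')=0$. It is \emph{singular} if it is $i$-singular for all $i$.
\end{defi}

Put $\Pi_i=\pi_{2i,0}$ if $2i+1=n$, and otherwise
\[
\Pi_i=\sum_{k\geq0}(\Btil_{2i-1}\Btil_{2i})^k\,\pi_{2i+1,0}\,(\Btil_{2i}\Btil_{2i-1})^k\,\pi_{2i+1,k}\,\pi_{2i,0}.
\]
On a crystal basis, $\Btil_j^2b=b$ whenever $\Btil_jb\neq0$. So $\Pi_i$ fixes the $i$-singular elements and kills the others. Put $\Pi=\prod_i\Pi_i$ and $\pi_i^{\mathrm{ev}}=\sum_{k\text{ even}}\pi_{2i,k}$.

\begin{lem}\label{singular}
An element $T=(C,S)\in\clT$ is singular if and only if $C\in\clC$, $S=S_0$, and $\deg_{2i}(T)$ is even for all $i$.
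\end{lem}

\begin{proof}
Let $(H_i)$ be the statement that $S$ agrees with $S_0$ in every box where the entry of $S$ is at most $2i$. By \eqref{flag}, row $r$ of $S$ has entries at least $2r$, so $(H_1)$ holds. Fix $i$, assume $(H_i)$, and write $\mathsf1,\mathsf2,\mathsf3,\mathsf4$ for the letters $2i-1,\dots,2i+2$, ignoring $\mathsf4$ if $2i+1=n$. We claim that $T$ is $i$-singular if and only if the following hold:
\begin{enumerate}
\item[(a)] $\deg_{2i}(T)$ is even;
\item[(b)] $(H_{i+1})$ holds;
\item[(c)] if $C$ contains both or neither of $\mathsf1,\mathsf2$, then it contains all or none of $\mathsf1,\mathsf2,\mathsf3,\mathsf4$.
\end{enumerate}

The filling $S$ has no $\mathsf1$, and its letters $\mathsf2$ occupy the first $l$ boxes of row $i$, for some $l\geq0$. If $l>0$, then $d_r=2r$ for all $r\leq i$, so $C$ contains exactly one of $\mathsf1,\mathsf2$. Any $\mathsf3$ in $S$ lies in the first $i$ rows, hence to the right of every $\mathsf2$. It would make $\vep_{2i}(T)>0$ and violate (b), so we may assume that $S$ has no $\mathsf3$. Each $\mathsf4$ in $S$ then lies either directly below a $\mathsf2$, or in the first $i$ rows and to the right of every $\mathsf2$. Condition (b) says that the second kind does not occur. Since $\sigma$ is $\Ui$-linear, both sides of the claim are unchanged if we replace $C$ by $C^c$. So we may assume that $C$ contains at most one of $\mathsf1,\mathsf2,\mathsf3$.

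Suppose $C$ contains neither $\mathsf1$ nor $\mathsf2$. Then $l=0$ and $\Btil_{2i-1}T=0$. Both sides of the claim now say that $T$ contains neither $\mathsf3$ nor $\mathsf4$.

Suppose $C$ contains one of $\mathsf1,\mathsf2$, so that (c) is vacuous. The letters $\mathsf1,\mathsf2,\mathsf3$ of $T$ form the word $\mathsf1\mathsf2^l$ or $\mathsf2^{l+1}$, with one letter in each of the first $l+1$ columns. Let $t_p$ be $\mathsf2^p$ for even $p$ and $\mathsf1\mathsf2^{p-1}$ for odd $p$. Both (a) and the condition $\deg_{2i}(T)=0$ say that the word is $t_{l+1}$. This settles the case $2i+1=n$. Otherwise, assume that the word is $t_{l+1}$. By Lemma \ref{Btilde},
\begin{equation}\label{chain}
\Btil_{2i}\Btil_{2i-1}\colon\ t_p\mathsf3^s\mapsto t_{p-1}\mathsf3^{s+1}\quad(p\geq1),\qquad \mathsf3^s\mapsto0.
\end{equation}
The integer $k=\deg_{2i+1}(T)$ is the number of letters $\mathsf4$ in $T$. Put $T'=(\Btil_{2i}\Btil_{2i-1})^kT$. If (b) fails, then $T'$ is zero or has a $\mathsf4$ to the right of every $\mathsf3$, so $T$ is not $i$-singular. If (b) holds, the letters $\mathsf4$ occupy $k$ of the first $l+1$ columns. Then $T'\neq0$, and its letters $\mathsf3$ occupy the last $k$ of these $l+1$ columns. All the letters $\mathsf3$ and $\mathsf4$ cancel, so $\deg_{2i+1}(T')=0$. The claim is proved.

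By induction on $i$, the element $T$ is singular if and only if (a)--(c) hold for all $i$. The conditions (b) together say $S=S_0$. The conditions (c) say that, for some $a'\leq m$, the set $C$ contains exactly one element of each of the first $a'$ pairs $\{2r-1,2r\}$, and all or none of $[2a'+1,n]$. In that case $a=|C|$ is $a'$ or $n-a'$. As $a,a'\leq n/2$, this means $a'=a$ and $C\in\clC$.
\end{proof}

\begin{cor}\label{projector}
Let $\nu$ have shape $\lm$.
\begin{enumerate}
\item Every singular $T\in\clT$ has $\deg_{2r-1}(T)=\lm_r$ for all $r\in[1,m]$.
\item On $\Lbar(\nu)$, the operator $\Pi$ is a projection of rank one.
\item $\Pi b_\nu=(\prod_i\pi_i^{\mathrm{ev}})\,b_\nu$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) holds for every $(C,S_0)$ with $C\in\clC$, by the bracketing rule. For such a filling, \eqref{parity} shows that $\deg_{2i}$ is even for $i>a$. For $i\leq a$, its evenness prescribes whether $2i\in C$ in terms of whether $2i+1\in C$. So $\clT$ has one singular element if $2a<n$, and two, exchanged by $\sigma$, if $2a=n$. This gives (2). Part (3) follows from Lemma \ref{singular} and the formula for $b_\nu$ in Proposition \ref{highest}.
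\end{proof}

\subsection{Lowering and raising operators}
Let $\Ui_{(i)}$ be the subalgebra generated by the $B_j$ with $j\in[2i-1,2i+1]\cap I$. It is the $\imath$quantum group for $n=3$ or $n=4$, so its irreducible classical weight modules have one-dimensional weight spaces. In one module of each isomorphism class, fix an almost orthonormal basis $\{y_\xi\}$ indexed by the weights, and put $y_\xi=0$ if $\xi$ is not a weight. For $\gamma\in\Gamma_i$, define
\[
\Ytil_\gamma y_\xi=y_{\xi-\gamma},\qquad \Xtil_\gamma y_\xi=y_{\xi+\gamma}.
\]
The lowering and raising operators of \cite{W23} arise from one choice of these bases. Our argument applies to every choice.

By complete reducibility these operators act on $V(\nu)$. They shift $\Ui$-weights by $\mp\gamma$, because the remaining $B_{2r-1}$ commute with $\Ui_{(i)}$. Decompose $V(\nu)$ orthogonally into irreducible $\Ui_{(i)}$-modules. On each summand the inner product is a multiple of the normalized one. Hence $\Ytil_\gamma$ and $\Xtil_\gamma$ preserve $\clL(\nu)$ and are adjoint on $\Lbar(\nu)$. Moreover, the common kernel in $\Lbar(\nu)$ of the $\Xtil_\gamma$, $\gamma\in\Gamma_i$, is spanned by the limits of the highest weight vectors of the summands.

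\begin{theo}\label{lattice}
Let $\nu\in\Xk$.
\begin{enumerate}
\item The vectors $\Ytil_{\gamma_1}\cdots\Ytil_{\gamma_s}v_\nu$, with $s\geq0$ and $\gamma_1,\dots,\gamma_s\in\Gamma$, span $\clL(\nu)$ over $\K_\infty$.
\item Their limits span $\Lbar(\nu)$ over $\C$.
\item If $b\in\Lbar(\nu)$ and $\Xtil_\gamma b=0$ for all $\gamma\in\Gamma$, then $b\in\C b_\nu$.
\end{enumerate}
\end{theo}

\begin{proof}
We begin with (3). We may assume that $b$ is nonzero and has a weight $\xi$. Let $\Sigma\subseteq\clT$ be the set of fillings occurring in $b$. For each $i$, the vector $b$ is a combination of limits of highest weight vectors for $\Ui_{(i)}$. This has two consequences.
\begin{itemize}
\item By Corollary \ref{projector} (3) for $n=3$ or $4$, we have $\Pi_ib=\pi_i^{\mathrm{ev}}b$. So every $T\in\Sigma$ with $\deg_{2i}(T)$ even is $i$-singular.
\item We have $\xi_i\geq0$. If $\xi_i>0$, then $\Btil_{2i-1}b=b$, so $\Btil_{2i-1}$ permutes $\Sigma$. If $\xi_i=0$, the summands involved are trivial, so $\deg_{2i}$ vanishes on $\Sigma$.
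\end{itemize}
Start with any $T\in\Sigma$. Going through the indices $i$ in decreasing order, replace $T$ by $\Btil_{2i-1}T\in\Sigma$ whenever $\deg_{2i}(T)$ is odd. By \eqref{parity}, this makes $\deg_{2i}$ even and keeps the parity of $\deg_{2j}$ for $j>i$. We end with a singular $T\in\Sigma$. By Corollary \ref{projector} (1), $|\xi_r|=\deg_{2r-1}(T)=\lm_r$ for all $r$. Thus $\xi$ belongs to $\Xk$ and has shape $\lm$. By Proposition \ref{highest}, $L_\xi=\K v^\xi$ generates $V(\xi)$. Hence $\xi=\nu$ and $b\in\C b_\nu$.

By adjointness, (3) gives $\Lbar(\nu)_\xi=\sum_{\gamma\in\Gamma}\Ytil_\gamma\Lbar(\nu)_{\xi+\gamma}$ for $\xi\neq\nu$. Descending induction on $\xi$ proves (2), and Nakayama's lemma then proves (1).
\end{proof}

\subsection{Branching rule}
Let $L(\kappa)$ be an irreducible $\U$-module with crystal basis $\clB(\kappa)$, and let $[\kappa:\nu]$ be the multiplicity of $V(\nu)$ in it. By \eqref{weights} and Theorem \ref{classification}, this is also the branching multiplicity from $\mathfrak{sl}_n$ to $\mathfrak{so}_n$.

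\begin{theo}\label{branching}
Let $\nu\in\Xk$. Put $c=2$ if $n$ is even and $\nu_m\neq0$, and $c=1$ otherwise. Then
\[
[\kappa:\nu]=\frac1c\,\sharp\{b\in\clB(\kappa)\mid b\text{ is singular and }\deg_{2r-1}(b)=|\nu_r|\text{ for all }r\in[1,m]\}.
\]
\end{theo}

\begin{proof}
Let $\lm$ be the shape of $\nu$. The cardinality on the right is the trace of $\Pi\prod_r\pi_{2r-1,\lm_r}$ on $\Lbar_{L(\kappa)}$. An orthogonal decomposition into irreducible $\Ui$-modules identifies this space with $\bigoplus_\xi\Lbar(\xi)^{\oplus[\kappa:\xi]}$, compatibly with all $\Btil_j$ and $\pi_{j,k}$. By Corollary \ref{projector} (1) and (2), the trace on $\Lbar(\xi)$ is $1$ if $\xi$ has shape $\lm$, and $0$ otherwise. This proves the theorem when $c=1$.

When $c=2$, the trace is $[\kappa:\nu^+]+[\kappa:\nu^-]$. By \eqref{weights}, the $\Ui$-character of $L(\kappa)$ is invariant under changing the sign of the last coordinate. That change permutes the irreducible characters and exchanges those of $V(\nu^+)$ and $V(\nu^-)$. So the two multiplicities are equal.
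\end{proof}

\begin{rem}
The formula in \cite{W23} does not list the requirement $b'\neq0$ of Definition \ref{def singular}, which is automatic here. Indeed, let $\deg_{2i}(b)=0$ and $\deg_{2i-1}(b)=l$, and decompose under the subalgebra generated by $B_{2i-1}$ and $B_{2i}$. By Lemma \ref{singular} for $n=3$, the element $b$ is a combination of copies of $t_l$. By \eqref{chain}, we then have $(\Btil_{2i}\Btil_{2i-1})^kb\neq0$ for all $k\leq l$, and in Theorem \ref{branching} we have $k=|\nu_{i+1}|\leq\nu_i=l$.
\end{rem}

\end{document}
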